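\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\ja}{\mathsf a}
\newcommand{\jb}{\mathsf b}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Fluid limits for earliest-deadline-first networks\\ with fixed deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies Jackson networks under the hard earliest deadline first (EDF) policy, when each job keeps one deadline for its entire sojourn. Atar and Shadmi proved a fluid limit for hard EDF networks whose deadlines are postponed at every migration, and left the case of fixed deadlines open. We treat this case for Poisson arrivals and exponential service. For feedforward networks the fluid limit exists, with time-varying rates, general lead time distributions and any pattern of overload. It is characterized by an averaging principle: the jobs within a few service times of their deadlines form a stationary random network, whose throughput enters a family of Skorokhod problems. With feedback the law of large numbers can fail. We give a ring with constant rates that has no deterministic fluid limit along any subsequence.

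\medskip
\noindent{\bf AMS subject classifications:} 60K25, 60F17, 60G55, 68M20

\medskip
\noindent{\bf Keywords:} earliest deadline first, reneging, fluid limits, averaging principle, Jackson networks
\end{abstract}

\section{Introduction}

This paper belongs to the study of priority queues through Skorokhod maps in measure space. The map introduced in \cite{ABKR} expresses the \emph{earliest deadline first} (EDF) rule as a family of reflection problems, one for each deadline level, and gives fluid limits for a single node. Atar and Shadmi \cite{AS} extended the approach to networks. They consider \emph{soft} EDF, under which late jobs are still served, and \emph{hard} EDF, under which a job reneges when its deadline expires. We take up the question they left open: the fluid limit of a hard EDF network in which a job's deadline stays the same from node to node. As in \cite{AS}, service is non-preemptive.

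Heavy traffic limits are known for the soft EDF queue \cite{DLS}, for soft acyclic networks \cite{KLSY} and for the hard EDF queue \cite{KLRS}. At fluid scale, the hard single server queue was treated in \cite{DM,ABK,ABKR}. Fluid models of soft multiclass networks were used in \cite{Bra,Kru} to prove stability, a purpose for which subsequential limits suffice.

The closest work is \cite{AS}. Its convergence theorem for hard EDF (Theorem 4 of the arXiv version) requires each migration to postpone the deadline by a constant $\epsilon>0$ that does not shrink under the scaling. The internal input of a node at deadlines below $x$ then depends only on outputs at deadlines below $x-\epsilon$, so single node results can be applied inductively. The obstacle at $\epsilon=0$ is pointed out in \cite{AS}. An overloaded node releases jobs that are about to expire. Their number is of fluid order, but their fate depends on details that the fluid scale does not see. We know of no earlier network limit theorem with fixed, continuously distributed deadlines that covers this situation.

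Our first result, Theorem~\ref{thm1}, is the fluid limit at $\epsilon=0$ for every feedforward network with Poisson arrivals and exponential service. Any nodes may be overloaded or critically loaded, on any sets of times. We also do not need the assumptions of \cite{AS} that service rates are bounded below and that short lead times are uniformly rare. The limit is given by a recursion over the nodes. Already for two queues in tandem it differs from the limit as $\epsilon\downarrow0$ of the fluid model of \cite{AS}.

The proof views the network at the time scale of one service, around a random instant. This is a local weak limit in the sense of \cite{AldS}, and it leads to an averaging principle of the kind proved for loss networks in \cite{HK}. We show that the jobs reaching the end of their lead times form Poisson processes. We then classify the stationary regimes of a node, using a backward construction in the manner of \cite{Loy}. The regime in force is identified by pathwise minimality, an idea taken from \cite{ABKR}. As noted in \cite{AS}, minimality fails for networks. We apply it to one node at a time, after correcting the node's capacity by the local throughput.

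Our second result, Theorem~\ref{thm2}, shows that the feedforward assumption cannot simply be dropped. In a symmetric ring, either of two nodes can become overloaded and thereby relieve the other, and chance decides which one does. Non-uniqueness in averaged fluid equations is known for loss networks \cite{Hunt}, through a different mechanism.

Theorem~\ref{thm1} does not contain the theorem of \cite{AS}, which allows feedback and non-Markovian primitives at the price of $\epsilon>0$. We have not proved a version for general service time distributions. The exponential law is used in Lemmas~\ref{lem3} and~\ref{lem5}.

After fixing notation, we treat feedforward networks in \S\ref{sec2} and the ring in \S\ref{sec3}.

\subsection*{Notation}

Points of $\R_+^2=[0,\infty)^2$ are pairs $(t,x)$ of a time and a deadline. For a finite measure $\zeta$ on $\R_+^2$ we write $\zeta(t,x)=\zeta([0,t]\times[0,x])$. If the deadline marginal of $\zeta$ is absolutely continuous, we disintegrate it as $\zeta(dt,dx)=\zeta(dt\,|\,x)\,dx$. A bar denotes division by the scaling parameter $N$. The node index is omitted when only one node is under discussion.

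\section{Feedforward networks}\label{sec2}

\subsection{Model and main result}

There are $K$ nodes, each with one server and an unlimited buffer. The routing matrix $P$ is substochastic with spectral radius less than one, and $P_{i0}=1-\sum_{j\ge1}P_{ij}$ is the exit probability. Each node has a Poisson clock whose points are called \emph{ticks}. At a tick, the job in service, if any, departs and is routed according to $P$. Whenever the server is free and the buffer is not empty, the job with the earliest deadline starts service.

Deadlines never change. A job reneges if its deadline expires while it is in a buffer. A job that expires in service completes that service, and if it is routed to a node, it reneges there on arrival. Throughout \S\ref{sec2} the network is \emph{feedforward}, that is, $P_{ij}=0$ for $1\le j\le i$.

The data are service rates $m^i$ and exogenous arrival measures $\alpha^i$ on $\R_+^2$.

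\begin{assumption}\label{ass}
Each $m^i:\R_+\to(0,\infty)$ is locally integrable. There are a probability measure $\nu$ on $(0,\infty]$ and functions $f^i\ge0$, integrable with respect to $dx\,\nu(d\ell)$, such that $\alpha^i$ is the image of $f^i(x,\ell)\,dx\,\nu(d\ell)$ under $(x,\ell)\mapsto((x-\ell)^+,x)$.
\end{assumption}

Here $\ell$ is the lead time, and jobs with $\ell\ge x$ are present at time $0$. The assumption covers any joint density of arrival time and deadline, time-varying streams with an arbitrary lead time law (constant lead times included), initial populations with a deadline density, and sums of these. Finiteness of $\alpha^i$ is no restriction over a bounded time interval.

Put $\mu^i(t)=\int_0^tm^i$. The deadline marginal of $\alpha^i$ has a density, denoted by $e^i$. Its time marginal has a density on $(0,\infty)$, denoted by $a^i$.

\subsubsection{Fluid model}

With almost every $t$ we associate a \emph{local network}. It runs on the time axis $\R$ by the rules above. Node $j$ is driven by three Poisson processes, all independent:
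\begin{itemize}
\item ticks of rate $m^j(t)$, each carrying an independent \emph{label} with law $(P_{jk})_{k=0}^K$, which gives the destination of the departing job;
\item exogenous arrivals of rate $a^j(t)$, all with deadline $+\infty$;
\item a \emph{stock} of jobs that have waited at node $j$ since time $-\infty$, whose deadlines have rate $\lambda^j(t)\ge0$.
\end{itemize}
The rates $\lambda^j(t)$ are specified below. Jobs with a finite deadline are called \emph{urgent}, and the others \emph{relaxed}.

Suppose that nodes $j<i$ have been constructed. Together with the exogenous arrivals they provide the \emph{input} of node $i$. The stock is not counted as input. We start node $i$ at time $-L$ in one of two ways and let $L\to\infty$.
\begin{itemize}
\item In the \emph{full version}, the server starts busy. The buffer holds infinitely many relaxed jobs, the unexpired stock, and all unexpired urgent jobs of the earlier input.
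\item In the \emph{empty version} there is no stock, and the node starts empty.
\end{itemize}
A version \emph{exists} if, almost surely, the times and deadlines of the service starts in any bounded interval are eventually independent of $L$. It is then stationary and ergodic. Define
\begin{align*}
n^i(t)&=\text{the rate of relaxed jobs in the input},\\
c^i(t)&=\text{the rate of urgent jobs in the input, expired or not},\\
\theta^i(t)&=\text{the rate at which the full version without stock starts urgent jobs}.
\end{align*}

\begin{definition}[Fluid model]\label{def}
For $i=1,\dots,K$ in turn, carry out the following steps.
\begin{enumerate}
\item Let $A=\alpha^i+\sum_{j<i}P_{ji}\beta^j$.
\item Let $z$ be the least locally absolutely continuous function with $z(0)=0$ such that
\begin{equation}\label{con}
z'\ge m+c-\theta\ \text{ a.e.},\qquad z(x)-z(s)\ge A([s,x]\times[0,x])\quad(0\le s\le x).
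\end{equation}
Put $r=z'-(m+c-\theta)$.
\item Let $\xi(t,x)=0$ for $t>x$, and for $t\le x$ let
\begin{equation}\label{sk}
\xi(t,x)=\max_{0\le s\le t}\big\{A([s,t]\times[0,x])-z(t)+z(s)\big\}.
\end{equation}
\item Node $i$ of the local network at $t$ is
\begin{itemize}
\item the full version with $\lambda=m-\theta+r$, if $r(t)>0$;
\item the empty version, if $r(t)=0$, $\xi(t,\infty)=0$ and $n(t)<m(t)-\theta(t)$;
\item the full version with $\lambda=0$, otherwise.
\end{itemize}
Let $\gamma(t)$ be the rate at which it starts urgent jobs.
\item Let $\rho(t)=\int_0^t(\lambda+c-\gamma)$. Let $\beta$ be the measure carried by $\{t\le x\}$ such that $\beta(t,x)=A(t,x)-\xi(t,x)-\rho(t)$ for $t\le x$.
\end{enumerate}
\end{definition}

The quantity $c-\theta$ is the rate at which urgent input is lost at a server that never idles and has no stock. The quantity $r$ is the least further reneging that keeps expired mass out of the buffer.

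\subsubsection{Queueing model and scaling}

In the $N$-th system, the exogenous jobs of node $i$ form a Poisson process on $\R_+^2$ with intensity $N\alpha^i$, and its ticks have rate $Nm^i(t)$. These processes and the routing decisions are independent. For node $i$, let
\begin{itemize}
\item $\xi^{i,N}(t,x)$ be the number of jobs in the buffer at time $t$ with deadline at most $x$;
\item $\beta^{i,N}$ be the counting measure of the pairs (service start time, deadline);
\item $\rho^{i,N}(t)$ be the number of jobs that have reneged by time $t$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $P$ be feedforward and let Assumption~\ref{ass} hold. Then the fluid model is well defined. In particular, the least function in step 2 exists, and the versions used exist for a.e.\ $t$. For every $i$,
\[
\sup_{t,x\ge0}\Big(|\bar\xi^{i,N}(t,x)-\xi^i(t,x)|+|\bar\beta^{i,N}(t,x)-\beta^i(t,x)|+|\bar\rho^{i,N}(t)-\rho^i(t)|\Big)\to0
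\]
in probability as $N\to\infty$.
\end{theorem}

\begin{example}
Take two nodes in tandem with $m^1=1<m^2$. Over a long interval, jobs arrive at node 1 at rate $\Lambda>1$ with lead time $1$. Then $z^1(t)=\max(t,\Lambda(t-1))$, so node 1 has a stock of rate $\Lambda$ from time $\Lambda/(\Lambda-1)$ on. In the local network, the remaining lead time of its job in service evolves as the workload of an $M/M/1$ queue with load $1/\Lambda$. Hence only a fraction $1/\Lambda$ of its departures are unexpired, and $(\rho^2)'\ge1-1/\Lambda$ however fast node 2 is. With any postponement $\epsilon>0$, no fluid reneges at node 2.
\end{example}

\subsection{Auxiliary lemmas}

Let $A^{i,N}$ count the pairs (arrival time, deadline) of all jobs arriving at node $i$, expired or not.

\begin{lemma}\label{lem1}
Every subsequence has a further one along which, on a suitable probability space, $(\bar A^N,\bar\beta^N,\bar\xi^N,\bar\rho^N)$ converges uniformly a.s. The limit $(A,\beta,\xi,\rho)$ is continuous, and at each node $i$ it has the following properties.
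\begin{enumerate}
\item[(a)] $A^i=\alpha^i+\sum_jP_{ji}\beta^j$. The measure $\beta^i$ is carried by $\{t\le x\}$, and its marginals are at most $m^i(t)dt$ and $\sum_je^j(x)dx$.
\item[(b)] $\xi(t,x)=A(t,x)-\beta(t,x)-\rho(t)$ for $t\le x$, and $\xi(t,x)=0$ for $t\ge x$.
\item[(c)] $\mu-\beta(\cdot,x)$ is constant near any $t$ at which $\xi(t,x)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of service starts in a time interval exceeds the number of ticks by at most one. A job starts at a given node at most once, and does so before its deadline. This gives tightness of $\bar\beta^N$ and the stated support and marginal bounds. Since the limiting marginals have no atoms, distribution functions converge uniformly.

Fix $x$ and consider the jobs with deadline at most $x$. The number passed from $j$ to $i$, minus $P_{ji}$ times the number completed at $j$, is a martingale with expected quadratic variation $O(N)$. Doob's inequality and monotonicity in $x$ give the uniform convergence of $\bar A^N$, and (a).

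The identities in (b) hold for each $N$. They give $\rho^N(t)=A^N(t,t)-\beta^N(t,t)$, so $\bar\rho^N$ and $\bar\xi^N$ converge too. Finally, while $\xi^N(\cdot,x)>0$, every tick starts a job with deadline at most $x$, and no other job starts. This gives (c).
\end{proof}

Until the end of \S\ref{sec2}, $(A,\beta,\xi,\rho)$ denotes such a limit, which a priori is random.

Choose a nonincreasing map $v\mapsto\ell(v)$ that carries the uniform law on $(0,1)$ to $\nu$. We realize the jobs entering at node $i$ as Poisson points $(x,v)$ with intensity $Nf^i(x,\ell(v))\,dx\,dv$. The arrival time $(x-\ell(v))^+$ is then nondecreasing in both $x$ and $v$. Each job is given in advance an independent \emph{route}, the sequence of nodes it would visit if it never reneged. For a finite sequence of nodes $\pi$, a \emph{$\pi$-job} is a job whose route begins with $\pi$. It \emph{clears} $\pi$ when it starts service at the last node of $\pi$.

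\begin{lemma}\label{lem2}
Let $\ja$ and $\jb$ be $\pi$-jobs with $x_\ja<x_\jb$ and $v_\ja<v_\jb$. If $\jb$ has cleared $\pi$ by a time $t<x_\ja$, then so has $\ja$.
\end{lemma}

\begin{proof}
Job $\ja$ enters no later than $\jb$, has priority over it, and does not expire by time $t$. By induction along $\pi$, it reaches each node no later than $\jb$ and starts there first.
\end{proof}

For rational $q>0$ and $x>q$, let $\phi^N_{\pi,q}(x)$ be the largest $v$ among the $\pi$-jobs with deadline at least $x$ that have cleared $\pi$ by time $q$, or $0$ if there are none. This function is nonincreasing. By Lemma~\ref{lem2}, a $\pi$-job $(x,v)$ with $x>q$ has cleared $\pi$ by time $q$ if and only if $v\le\phi^N_{\pi,q}(x)$. Let $\omega^N$ consist of $\bar\beta^N$ and all the functions $\phi^N_{\pi,q}$. The latter lie in compact spaces under convergence at continuity points.

\paragraph{The local limit.}
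Let $U$ be an independent unit exponential variable, and measure times and deadlines on the local scale $u=N(t-U)$. On this scale let $Z^N$ record the following.
\begin{itemize}
\item The \emph{noise}, that is, the exogenous arrival epochs and labelled ticks of all nodes. The label of a tick is the destination of the job it releases. A tick at an idle server receives an independent label with the same law.
\item The point process of all deadlines. Each is marked with $v$, the route, and the job's arrival and service start times at every node. These times are taken in $[-\infty,\infty]$, with $+\infty$ meaning never.
\item The number of jobs at each node at integer times, taken in $\{0,1,\dots,\infty\}$.
\end{itemize}
Point processes carry the vague topology. Condition on $U$. By Lebesgue's differentiation theorem, the noise converges in law to a homogeneous Poisson process, and so do the deadlines marked with $v$ and the route. Because lead times are positive, the probability that some job has both its exogenous arrival and its deadline in a given bounded local interval tends to zero. So the limiting ticks, arrival epochs and deadlines are a.s.\ distinct.

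All other coordinates lie in compact spaces. Hence, along a further subsequence,
\[
(U,\omega^N,Z^N)\Rightarrow(U,\omega,Z),
\]
with $U$ independent of $\omega$. We call the jobs with a finite deadline in $Z$ urgent, and all others relaxed. Since the events in $Z$ are distinct and locally finite, the service rules pass to the limit, with relaxed jobs treated as having deadline $+\infty$. Exogenous arrivals at finite times are relaxed.

Replacing $U$ by $U+u/N$ changes its law by $o(1)$ in total variation. Therefore the law of $(U,\omega,Z)$ is invariant under time shifts of $Z$. Let $\cI$ be the $\sigma$-field of invariant events. Both $U$ and $\omega$ are $\cI$-measurable, and $Z$ is ergodic given $\cI$. All rates in $Z$ are understood conditionally on $\cI$. We write
\[
\av{\,\cdot\,}=\E[\,\cdot\mid\omega,U].
\]

Let $\cF_u$ be generated by $U$ and the history of $Z$ up to time $u$: the noise, the numbers of jobs, and the deadlines of the urgent jobs waiting or in service at each node. The \emph{stock} of node $i$ consists of the urgent jobs that arrive there at time $-\infty$ and do not start there at time $-\infty$. Let $\lambda^i$ be the rate of their deadlines. Let $h^i$ be the rate of the deadlines of all urgent jobs that arrive at node $i$ at time $-\infty$.

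\begin{lemma}\label{lem3}
Conditionally on $\cI$, the following hold.
\begin{enumerate}
\item[(i)] For every $u$, the noise after time $u$ is independent of $\cF_u$. It consists of independent Poisson processes, of rate $a^i(U)$ for arrivals at $i$ and rate $m^i(U)P_{ij}$ for ticks at $i$ with label $j$.
\item[(ii)] The stocks are Poisson processes, independent of each other and of the noise. Moreover, $h^i=e^i(U)+\sum_jP_{ji}(h^j-\lambda^j)$.
\item[(iii)] $\lambda^i\le\kappa^i$, where $\kappa^i:=h^i-\beta^i([0,U)\,|\,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the $N$-th system, given $U$, the future noise is Poisson and independent of the history, since an entry of a route is not used before the tick that it labels. This passes to the limit and gives (i) with $U$ in place of $\cI$.

Now let $G$ be bounded and $\cF_u$-measurable, and let $H$ be a bounded function of the noise in $(u,u+R]$. Put $X=G\,(H-\E[H\,|\,U])$. The shifts of $X$ by $R,2R,\dots$ form a bounded martingale difference sequence, so their averages tend to zero. By the ergodic theorem, $\E[X\,|\,\cI]=0$. This proves (i).

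(ii) Given $U$, the deadlines marked with $v$ and the route form a stationary Poisson process. This process is ergodic, so it keeps its law when we condition further on $\cI$.

Let $D_\pi$ be the set of urgent $\pi$-jobs that clear $\pi$ at time $-\infty$. Put $\sigma_\pi=\sup\{v_\jb:\jb\in D_\pi\}$, with $\sup\emptyset=0$. This variable is $\cI$-measurable. Let $\ja$ be an urgent $\pi$-job with $v_\ja<\sigma_\pi$. By recurrence there is $\jb\in D_\pi$ with $v_\jb>v_\ja$ and $x_\jb>x_\ja$. Lemma~\ref{lem2} gives $\ja\in D_\pi$. Since the marks $v$ have an atomless law, $D_\pi$ is a.s.\ the set of urgent $\pi$-jobs with $v<\sigma_\pi$.

A service started at time $-\infty$ also ends at time $-\infty$, because ticks have a positive rate. So an urgent job arrives at $i$ at time $-\infty$ exactly when it enters the network at $i$, or is a $(\pi,i)$-job in some $D_\pi$. The stocks are therefore disjoint parts of a Poisson process, selected by $\cI$-measurable sets of marks. Hence they are independent Poisson processes. The formula for $h^i$ follows because the node after $\pi$ in a route is independent of $v$. The stocks are $\cF_u$-measurable for every $u$, so by (i) they are independent of the noise.

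(iii) Let $F_\pi(x,v)$ be the normalized intensity of $\pi$-jobs, and let $\phi_{\pi,q}$ be the limit of $\phi^N_{\pi,q}$. The law of large numbers for the points $(x,v)$ gives, for a.e.\ $x>q$,
\[
\beta^i([0,q]\,|\,x)=\sum_{\pi\text{ ending at }i}\ \int_0^{\phi_{\pi,q}(x)}F_\pi(x,v)\,dv .
\]
As $U$ is independent of $\omega$, it is a.s.\ a continuity point of $\phi_{\pi,q}$ for each $q<U$. So every urgent $\pi$-job with $v<\phi_{\pi,q}(U)$ lies in $D_\pi$. The urgent jobs that start at $i$ at time $-\infty$ have rate $h^i-\lambda^i$, and thus $h^i-\lambda^i\ge\beta^i([0,q]\,|\,U)$. Let $q\uparrow U$.
\end{proof}

At a given node of $Z$, let $c$ and $n$ be the rates of urgent and relaxed arrivals at finite times. Let $\gamma$ and $y$ be the rates of urgent and relaxed service starts at finite times.

\begin{lemma}\label{lem4}
At each node, a.s., with derivatives evaluated at $t=U$,
\begin{align*}
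\tfrac{d}{dt}\beta(t,\infty)&=\av{\gamma+y},& \beta(\R_+\,|\,U)&=\av{h-\lambda+\gamma},\\
\tfrac{d}{dt}A(t,\infty)&=\av{c+n},& A(\R_+\,|\,U)&=\av{h+c}.
\end{align*}
Consequently $\rho$ is absolutely continuous, and $\rho'(U)=\av{\lambda+c-\gamma}$.
\end{lemma}

\begin{proof}
Let $M^N$ be the number of service starts in the local interval $(0,1]$. Let $\Psi$ be bounded and continuous, and let $\psi$ be continuous with compact support in $(0,\infty)$. Integrating over $U$ gives
\[
\E[\Psi(\omega^N)\psi(U)M^N]\to\E\Big[\Psi(\omega)\int\psi(t)e^{-t}\,\beta(dt\times\R_+)\Big].
\]
Also, $M^N-1$ is at most a number of ticks. Given $U$, that number is Poisson, with a mean that converges in $L^1$ on the support of $\psi$. By uniform integrability, the same expectation converges to $\E[\Psi(\omega)\psi(U)(\gamma+y)]$. This proves the first identity.

The other three are proved in the same way. The counts are now bounded by numbers of ticks and exogenous arrivals, or by numbers of deadlines. For the two identities on the right, note that a finite arrival or start time of an urgent job is at a finite distance from its deadline. By stationarity, such jobs have the same rate whether they are counted by time or by deadline.

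Finally, $\rho(t)=A(t,t)-\beta(t,t)$, and both measures are carried by $\{t\le x\}$.
\end{proof}

We shall prove the following statement by induction on $i$.
\begin{quote}
$(\mathrm H_i)$\quad For every $j<i$, Definition~\ref{def} can be carried out at node $j$, and it gives $(\beta^j,\xi^j,\rho^j)$ a.s. Moreover, node $j$ of $Z$ has stock rate $\lambda^j(U)$ and a.s.\ coincides with the version prescribed for $t=U$, driven by its own ticks, input and stock.
\end{quote}
Under $(\mathrm H_i)$, Lemma~\ref{lem3} shows that, given $\cI$, the input and ticks of node $i$ have the same law as in the local network at $U$. In particular, $n$, $c$ and $h$ at node $i$ are deterministic functions of $U$.

The number of jobs at a node is either finite at all times or infinite at all times. So exactly one of the following $\cI$-measurable cases occurs:
\begin{enumerate}
\item[(S)] $\lambda>0$;
\item[(B)] $\lambda=0$, and the node holds infinitely many jobs;
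\item[(I)] $\lambda=0$, and the node holds finitely many jobs.
\end{enumerate}

\begin{lemma}\label{lem5}
Assume $(\mathrm H_i)$. Then the full version of node $i$ without stock exists, so $\theta=\theta(U)$ is defined. In cases (S) and (B), node $i$ of $Z$ is the full version with its stock. In case (I) it is the empty version. Moreover,
\[
\begin{array}{llll}
\text{(S):}&\gamma=m,&y=0,&\lambda>m-\theta;\\
\text{(B):}&\gamma=\theta,&y=m-\theta;&\\
\text{(I):}&\gamma\ge\theta,&y=n<m-\theta.&
\end{array}
\]
\end{lemma}

\begin{proof}
We work conditionally on $\cI$.

\emph{A bound.} At any node, let $\Phi(u)$ be the supremum of the deadlines of the urgent jobs that start service in $(-\infty,u]$. We claim that $\Phi(u)<\infty$. If the node has a stock, choose a stock job with deadline $x>u$. It is waiting at all times up to some $u'\le u$. No job with deadline above $x$ starts in $(-\infty,u']$, and only finitely many jobs start in $(u',u]$. If there is no stock, every job counted in $\Phi(u)$ started upstream at an earlier finite time. The claim follows by induction over the nodes. In particular, at any time only finitely many urgent input jobs have arrived and are unexpired.

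\emph{Monotonicity.} Say that one state of the node is \emph{below} another if its waiting urgent jobs form a subset of the other's, it has no more waiting relaxed jobs, and it is idle whenever the other is. Give two copies of the node the same input and ticks. Arrivals and expirations clearly preserve the order. At a tick, if the upper copy starts an urgent job that also waits in the lower copy, then that job is the earliest in both, and both start it. If the upper copy has no urgent job waiting, neither has the lower. So ticks preserve the order too. It follows that an input job that reneges from the lower copy also reneges from the upper one.

The copies defining the full version decrease in $L$. Without stock they hold finitely many urgent jobs, so they stabilize on bounded intervals. This proves the first assertion.

\emph{Cases (S) and (B).} In case (S), the bound shows that infinitely many stock jobs are always waiting. So $\gamma=m$ and $y=0$. Relaxed jobs then play no role, and we may regard their number as infinite. In case (B) their number is infinite. In both cases the server never idles.

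Call a time $u$ \emph{clean} if $\Phi(u)\le u$. By Lemma~\ref{lem3}(i), with positive probability the node has no tick in $(0,\Phi(0)^++1]$. The right endpoint is then clean. By ergodicity, there are arbitrarily early clean times.

At a clean time, every unexpired urgent job of the stock or of the past input is waiting. The copy started full at time $-L$ is above the node. So it has the same buffer at any later clean time, and starts the same jobs from then on. Hence the node is the full version. This settles case (B).

In case (S), the node is above the full version without stock from any clean time on. So it starts input jobs at rate at most $\theta$. A waiting stock job reneges if no tick occurs before its deadline, and this has positive probability. So stock jobs start at a rate strictly less than $\lambda$. Thus $m<\lambda+\theta$.

\emph{Case (I).} With positive probability, the interval $(0,1]$ contains no exogenous arrival, no upstream tick, and more ticks of the node than it has jobs at time $0$. By ergodicity, the node is empty at arbitrarily early times, and a positive fraction of its ticks find it idle. Hence $\gamma+y<m$.

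The copy started empty at time $-L$ is below the node, and agrees with it once the node has emptied. So the node is the empty version. It is below the full version without stock, so $\gamma\ge\theta$. The number of relaxed jobs is finite and stationary, and they never renege, so $y=n$. Thus $n<m-\theta$.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Assume $(\mathrm H_i)$ and consider node $i$. The measure $A$ is deterministic by Lemma~\ref{lem1}(a), and so are the functions $n$, $c$, $h$ and $\theta$. The quantity $\kappa$ is a function of $(\omega,U)$. Since $U$ is independent of $\omega$ and has a positive density, almost sure statements at $U$ hold, for a.e.\ $\omega$, at a.e.\ $t$.

\emph{Step 1: the stock.} We show that $\lambda=0$ when $\kappa\le m-\theta$, and that case (S) holds with $\lambda=\kappa$ when $\kappa>m-\theta$. The first claim follows from $\lambda\le\kappa$ and Lemma~\ref{lem5}.

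For the second, Lemma~\ref{lem4} and the definition of $\kappa$ show that the density of $\beta$ on the diagonal is
\[
\beta(\{U\}\,|\,U)=\av{\kappa-\lambda+\gamma}.
\]
This cannot exceed the density $\av{\gamma+y}$ of the time marginal of $\beta$. Hence $\av{\kappa-\lambda-y}\le0$. Suppose $\kappa>m-\theta$. In cases (B) and (I) we have $\kappa-\lambda-y\ge\kappa-(m-\theta)>0$. In case (S) we have $\kappa-\lambda-y=\kappa-\lambda\ge0$. So case (S) holds a.s., with $\lambda=\kappa$.

\emph{Step 2: a Skorokhod problem.} Define
\[
r=(\kappa-m+\theta)^+,\qquad z(t)=\int_0^t(m+c-\theta+r).
\]
The integrand is locally integrable, since $\theta\le m$, $c\le\sum_jm^j$ and $r\le h\le\sum_je^j$. By Step 1 and Lemma~\ref{lem5}, $\lambda+c-\gamma$ equals $c-\theta+r$ in cases (S) and (B), and is at most this in case (I). If $\xi(U,\infty)>0$, the node of $Z$ holds infinitely many jobs, so case (I) does not occur. By Lemma~\ref{lem4}, $z-\mu-\rho$ is therefore nondecreasing, and its derivative vanishes a.e.\ on $\{\xi(\cdot,\infty)>0\}$.

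Fix $x$ and put $Y(t,x)=z(t)-\beta(t,x)-\rho(t)$ for $t\le x$. Then
\[
\xi(t,x)=A(t,x)-z(t)+Y(t,x).
\]
The function $Y(\cdot,x)$ is the sum of $\mu-\beta(\cdot,x)$ and $z-\mu-\rho$. By Lemma~\ref{lem1} and the last paragraph, it is absolutely continuous and nondecreasing, starts at $0$, and has derivative zero a.e.\ on $\{\xi(\cdot,x)>0\}$. Skorokhod's formula gives
\begin{equation}\label{Y}
Y(t,x)=\max_{0\le s\le t}\big\{z(s)-A([0,s)\times[0,x])\big\},
\end{equation}
which is \eqref{sk}. Since $\xi(x,x)=0$, the function $z$ satisfies \eqref{con}.

\emph{Step 3: minimality.} Let $\tilde z$ be any locally absolutely continuous function with $\tilde z(0)=0$ that satisfies \eqref{con}. Differentiating the second constraint shows that $\tilde z'(x)\ge A(\{x\}\,|\,x)$ a.e. Suppose that $\Delta=z-\tilde z$ is positive somewhere.

Consider the first passage points of $\Delta$ at positive levels. Their image under $\Delta$ has positive measure. An absolutely continuous function maps null sets, and the set where its derivative is zero, to null sets. So there is a set of $x$ of positive measure on which
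\begin{equation}\label{rec}
\Delta'(x)>0\qquad\text{and}\qquad\Delta(x)>\Delta(s)\ \text{ for all }s<x.
\end{equation}
For a.e.\ such $x$ we have $r(x)>0$. By Lemma~\ref{lem4}, then,
\[
A([0,x]\,|\,x)-\beta([0,x)\,|\,x)=\kappa(x)+c(x)=z'(x)>\tilde z'(x)\ge A(\{x\}\,|\,x).
\]
Thus $A([0,x)\,|\,x)>\beta([0,x)\,|\,x)$. Consequently
\[
\eta(t,x):=A([0,t]\,|\,x)-\beta([0,t]\,|\,x)
\]
is positive for all $t$ in some interval $(t_0,x)$.

For each $t$, Lemma~\ref{lem1}(b) shows that $\eta(t,\cdot)$ is a density of $\xi(t,\cdot)$ on $(t,\infty)$. So $\{x>t:\eta(t,x)>0,\ \xi(t,x)=0\}$ is a null set. By Fubini's theorem, we can choose $x$ as above such that $\xi(t,x)>0$ for a.e.\ $t\in(t_0,x)$.

Then $Y(x,x)=Y(t_0,x)$, so the maximum in \eqref{Y} for $t=x$ is attained at some $s\le t_0<x$. As $\xi(x,x)=0$,
\[
z(x)-z(s)=A([s,x]\times[0,x])\le\tilde z(x)-\tilde z(s).
\]
This contradicts \eqref{rec}. Hence $z$ is the least function in step 2 of Definition~\ref{def}. In particular, $z$, $r$ and $\xi$ are deterministic.

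\emph{Step 4: the version.} If $r(U)>0$, Step 1 gives case (S) with $\lambda=m-\theta+r$. Suppose $r(U)=0$, so that $\lambda=0$. If $\xi(U,\infty)>0$ or $n\ge m-\theta$, then case (I) is impossible and case (B) holds.

It remains to consider $\xi(U,\infty)=0$ and $n<m-\theta$. The derivative of $\xi(\cdot,\infty)$ vanishes at almost all of its zeros. By Lemmas~\ref{lem1}(b) and~\ref{lem4}, this derivative equals $\av{n-y}$. Now $n-y<0$ in case (B), and $n-y=0$ in case (I). So case (I) holds a.s.

By Lemma~\ref{lem5}, node $i$ of $Z$ is thus the version prescribed in step 4 of Definition~\ref{def}. By Lemma~\ref{lem3}(ii), its driving processes have the law they have in the local network at $U$. So that version exists for a.e.\ $t$, and $\gamma$ is a deterministic function of $U$. Lemmas~\ref{lem4} and~\ref{lem1}(b) now give step 5. This proves $(\mathrm H_{i+1})$.

The statement $(\mathrm H_1)$ is empty, so $(\mathrm H_{K+1})$ holds. Every subsequence therefore has a further one that converges to the same deterministic limit, and the theorem follows.
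\end{proof}

\section{Networks with feedback}\label{sec3}

\subsection{Model and main result}

We keep the service rules and scaling of \S\ref{sec2}, but arrange the nodes in a ring. There are two main nodes, $1$ and $2$, with service rate $1$. A line of $k$ \emph{relays} leads from node 1 to node 2, and another such line leads back. Each relay has service rate $2$ and passes on every job it completes. A job completed at a main node enters the following line with probability $1/2$, and otherwise leaves.

All jobs are present at time $0$, at the main nodes. We take $\nu=\delta_\infty$ and $f^1=f^2=\frac45\mathbf 1_{[0,3]}$. Assumption~\ref{ass} holds.

\begin{theorem}\label{thm2}
If $k$ is large enough, there is $p>0$ such that, for all large $N$,
\[
\PP\big(\bar\rho^{1,N}(1)-\bar\rho^{2,N}(1)>\tfrac1{10}\big)=\PP\big(\bar\rho^{1,N}(1)-\bar\rho^{2,N}(1)<-\tfrac1{10}\big)\ge p.
\]
In particular, no subsequence has a deterministic fluid limit.
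\end{theorem}

The mechanism is as follows. If node 2 works ahead of its deadlines, its jobs cross the line alive and overload node 1. Node 1 then releases jobs so late that few of them cross the other line, and this lets node 2 stay ahead.

\subsection{Proof}

The two probabilities are equal by symmetry. Stretch time by the factor $N$, so that the tick rates are $1$ and $2$, and the initial deadlines have rate $4/5$ on $[0,3N]$. Extend these deadlines to all of $\R_+$, which gives a single system independent of $N$.

With probability tending to one, the number of initial deadlines in $(N,3N]$ at each main node exceeds its number of ticks in $[0,N]$ by more than one. On this event the extension changes no service or reneging up to time $N$. It therefore suffices to show that, in the extended system, with positive probability,
\begin{equation}\label{goal}
\liminf_{u\to\infty}\rho^1(u)/u\ge\tfrac15,\qquad\limsup_{u\to\infty}\rho^2(u)/u\le\tfrac1{20}.
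\end{equation}

Let $\Pi^1$ and $\Pi^2$ be the initial jobs of the main nodes, identified with their deadlines. Let $\Pi'\subset\Pi^2$ consist of the jobs whose route continues after the first service. Then $\Sigma=\Pi^1\cup\Pi'$ is a Poisson process of rate $6/5$. Let $S(u)$ count the ticks of node 2 up to time $u$. We use three auxiliary objects, with parameters $L,\ell>0$.

\emph{A reference queue.} At time $L$ it holds the jobs of $\Sigma$ with deadline above $L$. At each tick $w>L$ of node 1, it removes its earliest unexpired job, which we call $x(w)$. The successive values $x(w)-w$ are the sojourn times of an initially empty $M/M/1$ queue with arrival rate $1$ and service rate $6/5$. Hence $x(w)/w\to1$ a.s. Let $J(u)$ count the ticks $w\in(L,u]$ with $x(w)-w>\ell$. Then $J(u)/u\to e^{-\ell/5}$ a.s.

\emph{Fast crossings from 1 to 2.} In the line from 1 to 2, let $H(u)$ count the ticks $w\le u$ of relay $k-1$ such that $[w-\ell,w)$ contains ticks of relays $1,\dots,k-2$, in this order. Then $H(u)/u\to2\PP(\Gamma\le\ell)$ a.s., where $\Gamma$ is a sum of $k-2$ independent exponential variables of rate $2$. Choose $\ell$, and then $k$, so large that
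\[
e^{-\ell/5}+2\PP(\Gamma\le\ell)<\tfrac1{20}.
\]

\emph{Delay from 2 to 1.} Run a copy of the line from 2 to 1 with the same ticks and no reneging, and feed it a job at every tick of node 2. This is a positive recurrent tandem network, and at each relay it holds at least as many jobs as the true line. Let $D(u)$ be the first time it is empty after the first tick of node 2 following $u$. Then $D(u)/u\to1$ a.s. A job that starts at node 2 by time $u$ and is routed into the line reaches node 1 by time $D(u)$, provided its deadline exceeds $D(u)$.

Let $G$ be the event that $\min\Pi^1\le C$ and that, for all $u\ge0$ and all ticks $w>L$ of node 1,
\begin{gather*}
S(u)\ge0.99u-C,\qquad|\Pi^2\cap[0,u]|\le0.81u+C,\qquad J(u)+H(u)\le0.05u+C,\\
D(u)\le1.01u+C,\qquad x(w)\le1.01w+C.
\end{gather*}
The law of the reference queue, seen from time $L$, does not depend on $L$. So there is $C\ge1$ such that $\PP(G)\ge1/2$ for every $L$. Take $L=100C$. The event $G$ is independent of the ticks of node 1 in $[0,L]$. Thus, with probability at least $e^{-L}/2$, the event $G$ occurs and there are no such ticks. We prove \eqref{goal} on this event.

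The job that node 1 starts at time $0$ expires in service, and no other job starts there by time $L$. We show by induction over the ticks $w>L$ of node 1 that
\begin{equation}\label{ind}
\text{the job that node 1 starts at $w$ has deadline at most }x(w).
\end{equation}
Suppose that \eqref{ind} holds at all ticks before $w$. Then node 1 has not yet started any job that is still in the reference queue.

A job that reaches node 2 by a time $u<w$ must have left relay $k-1$ unexpired. If its remaining lead time exceeded $\ell$ when it started at node 1, that start is counted by $J(u)$, because of \eqref{ind}. Otherwise its departure from relay $k-1$ is counted by $H(u)$. So at most $0.05u+C$ jobs reach node 2 by time $u$.

Node 2 never idles. Hence by time $u$ it has started at least $0.94u-2C$ jobs of $\Pi^2$ on their first visit, and it takes these in increasing order of deadline. Let $x\in\Pi^2$ with $x>L$, and put $u_x=0.87x+4C$. Then $u_x<x$ and $0.94u_x-2C\ge0.81x+C$. So, provided $u_x<w$, job $x$ starts by time $u_x$. If also $x\in\Pi'$, it reaches node 1 by time
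\begin{equation}\label{arr}
D(u_x)\le0.88x+6C<x.
\end{equation}

For $x=x(w)$ we have $x>L$ and
\[
u_x\le0.88x+6C\le0.89w+7C<w.
\]
So job $x(w)$, whether it belongs to $\Pi^1$ or to $\Pi'$, is waiting at node 1 just before time $w$. This proves \eqref{ind}.

The bounds above therefore hold at all times. By \eqref{arr}, every job of $\Sigma$ with deadline in $(L,u]$ is at node 1 before its deadline. There are $\frac65u+o(u)$ such jobs, and node 1 starts only $u+o(u)$ services by time $u$. Hence $\rho^1(u)\ge u/5-o(u)$.

At node 2, every job of $\Pi^2$ with deadline above $L$ starts its first service in time. Hence
\[
\rho^2(u)\le|\Pi^2\cap[0,L]|+0.05u+C.
\]
This proves \eqref{goal}, and with it Theorem~\ref{thm2}.\qed

\end{document}
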